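\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\APX}{\ensuremath{\mathsf{APX}}}
\newcommand{\edge}[1]{\;\overset{#1}{\text{---}}\;}

\begin{document}
\title{$k$-Edge-Connectivity: Hardness in One Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pritchard proved that the minimum-cost $k$-edge-connected spanning subgraph
problem is \NP-hard to approximate within $1+\epsilon$, for one constant
$\epsilon>0$ and every $k\ge2$, even with $0$-$1$ costs. His proof chains three
reductions. We give a single reduction from vertex cover, built from copies of
$K_{k+2}$ with a triangle deleted. It produces a simple graph directly and gives
$\epsilon=1/260$. Separately, we give a short proof, without uncrossing, of his
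theorem on extreme points of the Held--Karp relaxation.
\end{abstract}

\section{Introduction}
An instance of the \emph{$k$-edge-connected spanning subgraph problem}
($k$-ECSS) is a graph with nonnegative edge costs. A solution is a set of edges
containing at least $k$ edges of every cut, and the goal is a solution of least
cost. An \emph{$\alpha$-approximation} is a polynomial-time algorithm that always
finds a solution costing at most $\alpha$ times the optimum. We write $\delta(S)$
for the set of edges leaving a vertex set $S$.

Khuller \& Vishkin~\cite{KV94} gave a $2$-approximation for every $k$. With unit
costs, Fernandes~\cite{Fern98} proved \APX-hardness for $k=2$, and Gabow et
al.~\cite{GGTW09} showed that the best achievable ratio is $1+\Theta(1/k)$.
Pritchard~\cite{Pri11} showed that once edges of cost zero are allowed, the
hardness no longer fades as $k$ grows.

His proof goes through \emph{tree augmentation}, the problem of making a tree
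$2$-edge-connected with the fewest edges from a given list. Frederickson \&
J\'aJ\'a~\cite{FJ81} proved that problem \NP-hard, and Kortsarz et
al.~\cite{KKL04} extended their reduction to \APX-hardness. Tree augmentation is
also the starting point of the later $1+\Omega(1/k)$ lower bound of Hershkowitz
et al.~\cite{HKZ24} for the variant in which edges may be bought repeatedly.

\subsection{Contributions}
\subsubsection{Hardness Result (Section~\ref{sec:hard})}
Our main purpose is a simpler proof of the main theorem of~\cite{Pri11}, which we
obtain in the following form.

\begin{theorem}\label{thm:hard}
For every $k\ge2$, approximating $k$-ECSS within ratio $1+\frac1{260}$ is
\NP-hard, even on simple graphs whose edges all cost $0$ or $1$.
\end{theorem}

The argument in~\cite{Pri11}, the simplest earlier one we know, gives the ratio
$1+\frac1{292.4}$ in three stages. It reduces cubic vertex cover to tree
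augmentation, using an exchange argument to put solutions in a normal form. It
then passes to $k$-ECSS in multigraphs by an analysis of fundamental cuts.
Finally it expands vertices into cliques to remove parallel edges, and examines
the cuts again.

We need no intermediate problem, no multigraph and no normal form. The reason is
that deleting a triangle from $K_{k+2}$ leaves exactly three cuts with fewer than
$k$ edges, one around each corner. This one graph does the work of the tree, the
parallel edges and the cliques. Starting from a $4$-regular graph with an
Eulerian orientation lets us use one identical copy of it for each edge.

Two ideas are inherited. Putting $k-1$ free edges across each cut that matters
is from~\cite{Pri11}. Making two deficient vertices choose between one edge
joining them and two edges leading elsewhere goes back to~\cite{FJ81}, and is
also used in~\cite{KKL04,Pri11}. As in~\cite{Pri11}, the only outside result we
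use is the hardness of low-degree vertex cover~\cite{CC06}.

\subsubsection{Complex Extreme Points (Section~\ref{sec:ext})}
The paper~\cite{Pri11} has a second, independent theorem. The \emph{Held--Karp
polytope} consists of the nonnegative edge vectors $x$ of a complete graph with
$x(\delta(S))\ge2$ for every nonempty proper vertex set $S$, and with equality
when $|S|=1$. Let $F_0=0,F_1=1,F_2=1,\dots$ be the Fibonacci numbers.

\begin{theorem}[\cite{Pri11}]\label{thm:ext}
For every $t\ge3$, the Held--Karp polytope on $2t$ vertices has an extreme point
whose least positive entry is $1/F_t$ and whose support has maximum degree $t$.
\end{theorem}

We keep Pritchard's point and his tight sets. His proof of feasibility uncrosses
a violated cut against a maximal laminar family. We observe instead that the
point is a perfect matching plus an acyclic flow.

\section{Hardness Result}\label{sec:hard}
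We reduce from the following problem.
\begin{center}\fbox{\begin{minipage}{11cm}
\textsc{4-Regular Vertex Cover}\\
Input: A $4$-regular graph $G=(V,E)$.\\
Output: A set $U\subseteq V$ containing an end of every edge.\\
Objective: Minimize $|U|$.
\end{minipage}}\end{center}

\begin{fact}[Chleb\'{\i}k \& Chleb\'{\i}kov\'a~{\cite[Theorems 16 and 17]{CC06}};
see also~{\cite[Theorem 2]{LSW17}}]\label{fact:vc}
It is \NP-hard to approximate \textsc{4-Regular Vertex Cover} within ratio
$53/52$.
\end{fact}

Fix $k\ge2$ and an instance $G$ with $n$ vertices. Orient each component of $G$
along an Euler tour, so that every vertex has two outgoing and two incoming
edges. We build a graph $H$ with \emph{free} edges of cost $0$ and \emph{paid}
edges of cost $1$.
\begin{itemize}
\item Take a root $r$ and, for each $e\in E$, a \emph{block} $B_e$ of $k+1$ new
vertices. Name three of them $p_e,q_e,s_e$.
\item For each $e\in E$, put a free edge between every two vertices of
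$B_e\cup\{r\}$, omitting the three edges of the triangle $r,p_e,q_e$.
\item For each $v\in V$, with outgoing edges $e,f$ and incoming edges $g,h$, add
a path $P_v$ of five paid edges, numbered as shown:
\[
s_g\edge{1}p_e\edge{2}q_e\edge{3}p_f\edge{4}q_f\edge{5}s_h .
\]
\end{itemize}
The paths are vertex-disjoint, since each edge of $G$ has one tail and one head.
Their even edges are omitted triangle edges, and their odd edges join different
blocks. So $H$ is simple, and it has $O(k^2n)$ edges.

Call the sets $\{p_e\}$, $\{q_e\}$ and $B_e$, for $e\in E$, \emph{deficient}.

\begin{prop}\label{prop:cuts}
Let $S$ be a nonempty vertex set of $H$ with $r\notin S$. Then $\delta(S)$ has
exactly $k-1$ free edges if $S$ is deficient, and at least $k$ otherwise.
\end{prop}
\begin{proof}
A cut of $K_{k+2}$ has $k+1$ edges if one side is a single vertex, and at least
$2k$ edges otherwise. It contains zero or two edges of any triangle. So after a
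triangle is deleted, the cut around each corner has $k-1$ edges, and every other
cut has at least $\min\{k+1,2k-2\}\ge k$. In $B_e\cup\{r\}$ the corner cuts are
those of $\{p_e\}$, $\{q_e\}$ and $B_e$. This settles the case where $S$ lies in
one block. If $S$ meets two blocks, each contributes at least $k-1$ edges, and
$2k-2\ge k$.
\end{proof}

Hence every solution has a paid edge leaving each deficient set, and any set of
paid edges with this property forms a solution together with the free edges.

\begin{claim}\label{claim:cost}
A vertex cover $U$ of $G$ gives a solution in $H$ of cost $2n+|U|$. A solution
in $H$ of cost $c$ gives, in polynomial time, a vertex cover of $G$ of size at
most $c-2n$.
\end{claim}
\begin{proof}
Given $U$, buy all free edges, the three odd edges of $P_v$ for each $v\in U$,
and the two even edges of $P_v$ for each $v\notin U$. Either choice touches all
four inner vertices of $P_v$, so every $p_e$ and $q_e$ has a paid edge. Every
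$e\in E$ has an end $v\in U$, and then an odd edge of $P_v$ leaves $B_e$. So this
is a solution.

Conversely, a solution must touch the four inner vertices of $P_v$ with edges of
$P_v$. It therefore uses at least two edges of $P_v$, and if it uses exactly two,
they are the even ones. Let $U$ be the set of $v$ for which it uses three or
more, so that $c\ge2n+|U|$. For each $e\in E$, the solution has a paid edge
leaving $B_e$. This is an odd edge of $P_v$ for some end $v$ of $e$, and so
$v\in U$. Thus $U$ is a vertex cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\tau$ be the least size of a vertex cover of $G$. There are $2n$ edges and
each vertex covers four, so $2n\le4\tau$. By Claim~\ref{claim:cost}, a
$(1+\epsilon)$-approximation for $k$-ECSS, run on $H$, yields a vertex cover of
size at most
\[
(1+\epsilon)(2n+\tau)-2n=\tau+\epsilon(2n+\tau)\le(1+5\epsilon)\tau .
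\]
For $\epsilon=1/260$ this is $\frac{53}{52}\tau$, and Fact~\ref{fact:vc} applies.
\end{proof}

As an aside, for $k=2$ the free edges form a tree of depth two, so the same
ratio is hard for tree augmentation.

\section{Complex Extreme Points}\label{sec:ext}
This section proves Theorem~\ref{thm:ext} and does not use Section~\ref{sec:hard}.
Put $z_i=F_{t-i}/F_t$, so that
\begin{equation}\label{eq:rec}
z_0=1,\qquad z_t=0,\qquad z_{i-2}=z_{i-1}+z_i\quad(2\le i\le t).
\end{equation}
These equations have no other solution, since the last two give
$z_i=F_{t-i}z_{t-1}$ and the first then fixes $z_{t-1}$.

Take the $2t$ vertices $r,u_1,\dots,u_{t+1},w_2,\dots,w_{t-1}$, and let $w_1$ be
another name for $u_1$. Group them into \emph{pairs} $A_1=\{r,u_1\}$,
$A_i=\{u_i,w_i\}$ for $1<i<t$, and $A_t=\{u_t,u_{t+1}\}$. Up to the names of the
vertices, the point $x^*$ of~\cite{Pri11} has these nonzero entries:
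\begin{itemize}
\item $1$ on the edge inside each pair;
\item $z_i$ on $u_iu_{i+1}$ and $1-z_i$ on $w_iu_{i+2}$, for $1\le i<t$;
\item $z_i$ on $rw_i$ for $1<i<t$, and $z_{t-1}$ on $ru_{t+1}$.
\end{itemize}
The least entry is $z_{t-1}=1/F_t$, and the largest support degree is $t$, at $r$.
It remains to prove the following.

\begin{prop}
The vector $x^*$ is an extreme point of the Held--Karp polytope.
\end{prop}
\begin{proof}
\emph{Degrees.} Leave out the edges inside pairs. The remaining value at each
$w_i$, and at $u_{t+1}$, has the form $z+(1-z)=1$. At $u_i$, for $2\le i\le t$,
it is $z_{i-1}+z_i+(1-z_{i-2})=1$, where the zero terms $z_t$ and $1-z_0$ stand
for absent edges. At $r$ it is $(z_2+\dots+z_t)+z_{t-1}=1$, because the sum
telescopes to $z_0-z_{t-1}$ by~\eqref{eq:rec}. So every vertex and every pair has
cut value $2$.

\emph{Cuts.} Direct the edges between pairs from lower index to higher. For
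$1<i<t$, the pair $A_i$ sends out $z_i+(1-z_i)=1$, and therefore receives $1$. So
these edges carry a flow of value $2$ from $A_1$ to $A_t$, and each prefix
$A_1\cup\dots\cup A_i$ with $i<t$ has cut value exactly $2$.

Let $S$ be a nonempty proper vertex set. If $|S|>1$ and $S$ contains just one
vertex of some pair, remove that vertex from $S$. The cut loses value at least
$1$ and gains at most $1$. (This is the familiar shrinking of edges of value
$1$; see~\cite{PR90}.) Repeating, we reach a single vertex or a union of pairs,
so we need only check unions of pairs. By complementing, assume
$A_1\not\subseteq S$. If $A_t\subseteq S$, the whole flow crosses the cut.
Otherwise the first pair of $S$ receives $1$ from outside $S$, and the last pair
of $S$ sends $1$ outside $S$. In both cases $x^*(\delta(S))\ge2$.

\emph{Extremality.} Suppose $x^*$ is the midpoint of points $x,x'$ of the
polytope. Then $x$ vanishes off the support of $x^*$ and has cut value $2$ on all
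the vertices, pairs and prefixes above. The vertices and pairs force value $1$
inside each pair. Comparing consecutive prefixes shows that, for $1<i<t$, the
pair $A_i$ sends as much as it receives, namely $1$.

Put $y_i=x(u_iu_{i+1})$ for $1\le i<t$, and put $y_0=1$ and $y_t=0$. Then
$x(w_iu_{i+2})=1-y_i$ for $1\le i<t$; for $i=1$ this is the degree equation at
$u_1$. The degree equations at $w_2,\dots,w_{t-1}$ and $u_{t+1}$ give
$x(rw_i)=y_i$ and $x(ru_{t+1})=y_{t-1}$. Those at $u_2,\dots,u_t$ now say that
$y$ satisfies~\eqref{eq:rec}. Hence $y=z$ and $x=x^*$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CC06} M.~Chleb\'{\i}k and J.~Chleb\'{\i}kov\'a. Complexity of
approximating bounded variants of optimization problems. \emph{Theoret. Comput.
Sci.}, 354:320--338, 2006.
\bibitem{Fern98} C.~G. Fernandes. A better approximation ratio for the minimum
size $k$-edge-connected spanning subgraph problem. \emph{J. Algorithms},
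28:105--124, 1998.
\bibitem{FJ81} G.~N. Frederickson and J.~J\'aJ\'a. Approximation algorithms for
several graph augmentation problems. \emph{SIAM J. Comput.}, 10:270--283, 1981.
\bibitem{GGTW09} H.~N. Gabow, M.~X. Goemans, \'E.~Tardos, and D.~P. Williamson.
Approximating the smallest $k$-edge connected spanning subgraph by LP-rounding.
\emph{Networks}, 53:345--357, 2009.
\bibitem{HKZ24} D.~E. Hershkowitz, N.~Klein, and R.~Zenklusen. Ghost value
augmentation for $k$-edge-connectivity. In \emph{Proc. STOC}, 2024.
arXiv:2311.09941.
\bibitem{KV94} S.~Khuller and U.~Vishkin. Biconnectivity approximations and
graph carvings. \emph{J. ACM}, 41:214--235, 1994.
\bibitem{KKL04} G.~Kortsarz, R.~Krauthgamer, and J.~R. Lee. Hardness of
approximation for vertex-connectivity network design problems. \emph{SIAM J.
Comput.}, 33:704--720, 2004.
\bibitem{LSW17} E.~Lee, M.~Schmidt, and J.~Wright. Improved and simplified
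inapproximability for $k$-means. \emph{Inform. Process. Lett.}, 120:40--43, 2017.
arXiv:1509.00916.
\bibitem{PR90} M.~Padberg and G.~Rinaldi. Facet identification for the symmetric
traveling salesman polytope. \emph{Math. Programming}, 47:219--257, 1990.
\bibitem{Pri11} D.~Pritchard. $k$-edge-connectivity: approximation and LP
relaxation. In \emph{Proc. WAOA 2010}. arXiv:1004.1917.
\end{thebibliography}
\end{document}
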